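\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\Sec}[1]{\stepcounter{section}\section*{\S\,\thesection.\ \ #1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\tV}{\widetilde V}
\newcommand{\hV}{\widehat V}

\title{Minimal determinant representations and chains of gauge transformations for the discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge transformations of the discrete KP (dKP) hierarchy that have a determinant representation are classified. A gauge transformation $T$ is given by a generalized discrete Wronskian with $q$ adjoint eigenfunctions if and only if its matrix differs by rank at most $q$ from an upper triangular matrix with nonzero diagonal. The transformations with such a representation are exactly the chains of the elementary transformations $T_d$ and $T_i$. For every prescribed ordering of the steps, one explicit inequality decides whether $T$ is a chain with that ordering. This gives the length of the shortest chain, and shows that chains cannot in general be reduced to the standard ordering: four blocks of equal steps always suffice and are sometimes necessary. The pairs of tau functions whose ratio is a determinant of a given size are also characterized.
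\end{abstract}

\noindent{\bf MR Subject Classification}\ \ 35Q51, 37K10, 37K35

\Sec{Introduction}

The discrete KP (dKP) hierarchy \cite{hi,avm} is a lattice counterpart of the KP hierarchy, and gauge transformations are a standard source of solutions for both. The two elementary transformations of the KP hierarchy \cite{csy} have discrete analogues $T_d$ and $T_i$, due to Oevel \cite{oe}. Liu, Cheng and He \cite{lch}, extending \cite{hlc}, studied the chain $T_{p+q}$ in which $p$ steps $T_d$ are followed by $q\le p$ steps $T_i$. They expressed this operator, its inverse and the new tau function by generalized discrete Wronskians, and left other chains aside. More recent work allows any $p$ and $q$, and invokes commutation relations between $T_d$ and $T_i$ in order to consider only this ordering; see \cite[\S2]{mcch}, and \cite{yc} for mixed chains of the KP hierarchy. These results go from a given chain to a formula. In the other direction, Helminck and van de Leur \cite{hl} proved that two KP solutions are linked by elementary transformations when their planes in the Sato Grassmannian intersect in finite codimension. For the dKP hierarchy, explicit transformations of a class of solutions are given in \cite{hpp}. We know of no earlier criterion for a dKP gauge transformation to be a determinant or a chain.

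The lattice problem differs from the continuous one. Finite codimension is not sufficient: the lattice shift is a first order gauge transformation, but we shall see that it is not a chain. Also, an eigenfunction may vanish on a half-line of the lattice, and then one side of a commutation relation may be undefined.

In this paper we solve the problem for an arbitrary seed solution. Let $T$ be a gauge transformation of order $\nu$, viewed as a $\mathbb Z\times\mathbb Z$ matrix, and put
\begin{equation}\label{kappa}
\kappa(T)=\min\{\operatorname{rank}(T-U):\ U\text{ upper triangular},\ U(n,n)\ne0\text{ for all }n\}\le\infty .
\end{equation}
We prove that $T$ has a determinant representation with $q$ adjoint eigenfunctions if and only if $q\ge\kappa(T)$, and we compute $\kappa(T)$ (Theorem 3.2). We then find all orderings of $T_d$ and $T_i$ in which $T$ can be factored (Theorem 4.2). In particular every chain has a determinant representation, and every determinant is a chain. This class is strictly larger than that of the operators $T_{p+q}$. For instance, it produces the whole $GL_\infty$-orbit of the vacuum, while no nontrivial solution in that orbit is obtained from the vacuum by any $T_{p+q}$ (Corollary 5.3).

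The description of dKP solutions by flags is classical \cite{avm,hi,kl}. The number (\ref{kappa}) is a variant, with a condition on the diagonal, of the minimal rank of a triangular completion problem studied by Kaashoek and Woerdeman; see \cite{wo}.

Section 2 fixes the setting and introduces the invariants of a gauge operator. Section 3 treats the determinant representation and Section 4 the chains. Tau functions and examples are in Section 5, and Section 6 contains some final remarks.

\Sec{The discrete KP and gauge operators}

Let $K$ be a field of characteristic zero with commuting derivations $\partial_j=\partial/\partial t_j$, $j\ge1$. Examples are meromorphic functions of $t$ and quotients of formal power series. A function is a sequence $f:\mathbb Z\to K$. It is \emph{nowhere zero} if no $f(n)$ is the zero element of $K$. As usual for linear differential equations, eigenfunctions and other auxiliary objects may be taken in a differential extension of $K$. We extend scalars and call the new field $K$ again. This does not change ranks or dimensions.

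Let $\Gamma f(n)=f(n+1)$, $\triangle=\Gamma-1$ and $\triangle^{-1}=\sum_{i\ge1}\Gamma^{-i}$. We identify a pseudo difference operator $A=\sum_{i\le\nu}a_i(n)\Gamma^i$ with the matrix $A(n,m)=a_{m-n}(n)$. It is \emph{monic of order $\nu$} if $a_\nu=1$. Its difference part $A_+$ is the upper triangular part of the matrix, diagonal included. The dKP hierarchy for $L=\triangle+f_0+f_1\triangle^{-1}+\cdots$ is
\[
\partial_jL=[B_j,L],\qquad B_j=(L^j)_+ .
\]
It implies that the operators $\partial_j-B_j$ commute \cite{hi}. An \emph{eigenfunction} is a column $\phi$ with $\partial_j\phi=B_j\phi$. An \emph{adjoint eigenfunction} is a row $\psi$ with $\partial_j\psi=-\psi B_j$.

A \emph{gauge transformation} of $L$ is a monic operator $T$ such that
\begin{equation}\label{gauge}
\partial_jT=\widetilde B_jT-TB_j\qquad(j\ge1)
\end{equation}
with upper triangular $\widetilde B_j$. Put $\widetilde L=TLT^{-1}$. The operator $\widetilde B_j-\widetilde L^j$ has negative order, so $\widetilde B_j=(\widetilde L^j)_+$ and $\widetilde L$ solves the hierarchy. Gauge transformations can be composed and inverted. The elementary ones \cite{oe} are
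\[
T_d(\phi)=\Gamma-\frac{\phi(n+1)}{\phi(n)},\qquad
T_i(\psi)=\frac1{\psi(n-1)}\circ\triangle^{-1}\circ\psi=\Big(\Gamma-\frac{\psi(n-1)}{\psi(n)}\Big)^{-1},
\]
where the eigenfunction $\phi$ and the adjoint eigenfunction $\psi$ are nowhere zero.

A \emph{connection} on a $K$-vector space is a family of commuting additive maps $\nabla_j$ with $\nabla_j(cv)=(\partial_jc)v+c\nabla_jv$. A subspace is \emph{stable} if all $\nabla_j$ preserve it. A linear map $\rho$ to $K$ or $K^p$ is \emph{horizontal} if $\partial_j\rho(v)=\rho(\nabla_jv)$.

\head{Lemma 2.1} {\sl Let $\mathcal M'$ be a stable subspace of a space $\mathcal M$ with a connection.

(1) Every horizontal form on $\mathcal M'$ extends to a horizontal form $\rho$ on $\mathcal M$, with values in an extension of $K$, such that $\rho(v)\notin K$ for all $v\in\mathcal M\setminus\mathcal M'$.

(2) If $\mathcal M'$ has finite codimension $p$, then over an extension it is the kernel of a horizontal map $\mathcal M\to K^p$.}

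\head{Proof:} Take a basis $v_\alpha$ of a complement of $\mathcal M'$ and indeterminates $\xi_\alpha$. Put $\rho(v_\alpha)=\xi_\alpha$, and extend $\partial_j$ to $K(\xi_\alpha)$ by $\partial_j\xi_\alpha=\rho(\nabla_jv_\alpha)$. Then $\partial_j\rho=\rho\nabla_j$. The derivation $[\partial_i,\partial_j]$ vanishes on $K$ and on each $\xi_\alpha$, so it is zero. This proves (1). For (2), apply (1) to the zero form $p$ times, each time over the enlarged field. Each new form is nonzero on the common kernel of the previous ones. \eop

The extension of the zero form in (1) will be called a \emph{generic form vanishing on $\mathcal M'$}.

If the coefficients of $L$ and $T$ are meromorphic, our extensions can be realized by formal power series, by an argument of Seidenberg \cite{se}. These coefficients and their derivatives generate a countable field, and all extensions used below keep it countable. Evaluation at a point $t^0$ where no nonzero element has a zero or a pole embeds the original field in $\mathbb C$. The embedding extends to the larger field, and Taylor's formula then represents every new function as a series in $t-t^0$.

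\medskip
Let $\mathcal H$ be the space of rows $v=(v(m))$ with $v(m)=0$ for $m\gg0$. Operators act on it from the right, and
\[
\nabla_jv=\partial_jv+vB_j
\]
is a connection. We write $e_m$ for the unit rows, and $v_{\ge n}$, $v_{<n}$ for the truncations of $v$. The spaces
\[
V_n=\operatorname{span}\{e_m:m\ge n\}
\]
are stable. The horizontal forms $\rho$ on $\bigcup V_n$ are identified with the eigenfunctions by $\phi(m)=\rho(e_m)$. For a monic operator $T$ of order $\nu$ put
\[
\tV_n=V_nT,\qquad X_n=V_n\cap\tV_n,\qquad
r_n=\dim\tV_n/X_n=\operatorname{rank}\big(T(a,b)\big)_{b<n\le a}.
\]
The truncation $v\mapsto v_{\ge n+\nu}$ maps $\tV_n$ bijectively onto $V_{n+\nu}$ and sends $e_nT$ to $e_{n+\nu}$. Thus the flag $(\tV_n)$ determines $T$.

\head{Lemma 2.2} {\sl (1) $T$ is a gauge transformation if and only if every $\tV_n$ is stable.

(2) $r_n(T^{-1})=\dim V_n/X_n=r_n+\nu$.

(3) A stable subspace that contains $e_n$ contains $V_n$.}

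\head{Proof:} (1) If $\widetilde B_j$ is defined by (\ref{gauge}), then $\nabla_j(e_nT)=e_n\widetilde B_jT$.

(2) Right multiplication by $T$ carries the pair $(V_n,V_nT^{-1})$ to $(\tV_n,V_n)$. This gives the first equality. For $l\le\min(n,n+\nu)$, the truncation $v\mapsto v_{\ge l}$ embeds $V_n$ and $\tV_n$ in $V_l$ with codimensions $n-l$ and $n+\nu-l$. Computing the codimension of the image of $X_n$ in both ways gives the second equality.

(3) This follows from $\nabla_1e_m=e_{m+1}+(f_0(m)-1)e_m$. \eop

Part (2) is a form of the well-known nullity theorem for submatrices of a matrix and its inverse.

The two flags are compared at the site $n$ by the subspace
\[
R_n=X_n/X_{n+1}\ \subset\ V_n/V_{n+1}\oplus\tV_n/\tV_{n+1}=K^2 .
\]
A vector $v=cT\in X_n$ has coordinates $(v(n),c(n))$ in this plane. Call $n$ a \emph{sink} if $R_n$ contains a coordinate axis, and a \emph{source} if $R_n$ is contained in a coordinate axis. A site can be both. By definition,
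\begin{equation}\label{nosink}
V_{n+1}\cap X_n=\tV_{n+1}\cap X_n=X_{n+1}\qquad\text{if $n$ is not a sink.}
\end{equation}
Computing $\dim\tV_n/X_{n+1}$ in two ways gives
\begin{equation}\label{jump}
r_{n+1}=r_n+\dim R_n-1=r_n+\mathbf 1_{\{n\text{ is a sink}\}}-\mathbf 1_{\{n\text{ is a source}\}} .
\end{equation}
Let $\delta$ be the number of sinks and $\beta$ the number of sources. We say that $T$ is of \emph{finite type} if $r_0$, $\delta$ and $\beta$ are finite. Then $r_\pm=\lim_{n\to\pm\infty}r_n$ exist, and $r_-+\delta=r_++\beta$.

\head{Lemma 2.3} {\sl If $\kappa(T)\le q<\infty$, then $T$ is of finite type and $r_-+\delta\le q$.}

\head{Proof:} Write $T(n,m)=U(n,m)+f(n)g(m)$, with $U$ as in (\ref{kappa}), rows $f(n)\in K^q$ and columns $g(m)\in K^q$. Let $\mathcal G_n$ be the span of the $g(m)$ with $m<n$. Then $r_n\le\dim\mathcal G_n$.

Suppose that $g(n)\in\mathcal G_n$. Let $v=cT\in X_n$ and $a=\sum_lc(l)f(l)$. For $m<n$ we have $ag(m)=v(m)=0$. Hence $ag(n)=0$, and $v(n)=c(n)U(n,n)$. So $R_n$ lies in a line which is not an axis, and $n$ is not a sink.

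Therefore $\dim\mathcal G_n$ increases at every sink, and $r_n+\#\{\text{sinks}\ge n\}\le q$ for all $n$. By (\ref{jump}) there are at most $q$ sources. Letting $n\to-\infty$ finishes the proof. \eop

\Sec{The determinant representation}

Let $\Phi(n)=(\phi_1(n),\dots,\phi_p(n))$ be a row of eigenfunctions of $L$, and let $\Psi(n)$ be a column of $q$ adjoint eigenfunctions. A \emph{potential} is a $q\times p$ matrix function $\Omega$ such that
\begin{equation}\label{pot}
\triangle\Omega(n)=\Psi(n)\Phi(n),\qquad
\partial_j\Omega(n)=\sum_{l<n\le m}\Psi(l)B_j(l,m)\Phi(m).
\end{equation}
These are the equations satisfied by the formal sum $\triangle^{-1}(\Psi\Phi)$, and any constants of summation are allowed. Put $\nu=p-q$ and $D(n)=\det M(n)$, where
\[
M(n)=\begin{pmatrix}\Omega(n)\\ \Phi(n)\\ \vdots\\ \Phi(n+\nu-1)\end{pmatrix}\ \ (\nu\ge0),\qquad
M(n)=\big(\Omega(n),\Psi(n-1),\dots,\Psi(n+\nu)\big)\ \ (\nu<0).
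\]
For $\nu\ge0$, row operations turn $D$ into the generalized discrete Wronskian of \cite{lch}. We call $(\Phi,\Psi,\Omega)$ \emph{data of type $(p,q)$} if $D$ is nowhere zero. The individual eigenfunctions and the smaller minors may vanish, so no chain is presupposed. Define
\begin{align}
T&=\frac1{D(n)}\begin{vmatrix}\Omega(n)&\triangle^{-1}\circ\Psi\\ \Phi(n)&1\\ \vdots&\vdots\\ \Phi(n+\nu)&\Gamma^\nu\end{vmatrix}&&(\nu\ge0),\label{T1}\\
T&=\frac1{D(n)}\det\big(\Omega(n),\Psi(n-1),\dots,\Psi(n+\nu+1),\ \triangle^{-1}\circ\Psi\big)&&(\nu<0).\label{T2}
\end{align}
The expansion is along the last column, with the cofactors on the left. The first theorem extends the formulas of \cite{lch} to such data.

\head{Theorem 3.1} {\sl For any data of type $(p,q)$, the operator $T$ is a gauge transformation of order $\nu$, and $\kappa(T)\le q$. Its inverse is
\begin{align}
T^{-1}&=\begin{vmatrix}\Omega(n+1)\\ \Phi(n+1)\\ \vdots\\ \Phi(n+\nu-1)\\ \Phi\circ\triangle^{-1}\end{vmatrix}\circ\frac1{D(n+1)}&&(\nu>0),\label{I1}\\
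T^{-1}&=\begin{vmatrix}\Omega(n+1)&\Psi(n)&\Psi(n-1)&\cdots&\Psi(n+\nu)\\ -\Phi\circ\triangle^{-1}&1&\Gamma&\cdots&\Gamma^{-\nu}\end{vmatrix}\circ\frac1{D(n+1)}&&(\nu\le0),\label{I2}
\end{align}
where the expansion is along the last row, with the cofactors on the right.}

\head{Proof:} Consider the decreasing family of spaces
\begin{equation}\label{hat}
\hV_n=\{(a,v)\in K^q\oplus\mathcal H:\ v(m)=a\Psi(m)\text{ for all }m<n\}\cong K^q\oplus V_n .
\end{equation}
Since $\partial_j\Psi=-\Psi B_j$ and $B_j$ is upper triangular, they are stable under $\nabla_j(a,v)=(\partial_ja,\nabla_jv)$. For $(a,v)\in\hV_n$ put
\begin{equation}\label{pi}
\pi(a,v)=a\Omega(n)+\sum_{m\ge n}v(m)\Phi(m)\in K^p .
\end{equation}
By the first equation in (\ref{pot}), this does not change when $n$ is decreased. By the second,
\[
\partial_j\pi(a,v)=(\partial_ja)\Omega(n)+\sum_{m\ge n}\Big(\partial_jv(m)+\sum_{l\le m}v(l)B_j(l,m)\Big)\Phi(m).
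\]
So $\pi$ is horizontal, and $\mathcal N_n=\hV_n\cap\ker\pi$ is stable.

The elements of $\mathcal N_n$ with $v_{\ge n+\nu}=0$ correspond bijectively to the left null vectors of $M(n)$. The null vector is $(a,v(n),\dots,v(n+\nu-1))$ if $\nu\ge0$, and $a$ if $\nu<0$. Hence
\begin{equation}\label{inj}
D(n)\ne0\iff(a,v)\mapsto v_{\ge n+\nu}\text{ is injective on }\mathcal N_n .
\end{equation}
Let $a_n\in K^q$ be the coefficient of $\triangle^{-1}\circ\Psi$ in (\ref{T1}) or (\ref{T2}). By Cramer's rule, $T$ is monic of order $\nu$ and $(a_n,e_nT)\in\mathcal N_n$. By (\ref{inj}), the vectors $(a_m,e_mT)$ with $m\ge n$ span $\mathcal N_n$. So $\tV_n$ is the projection of $\mathcal N_n$ to $\mathcal H$. It is therefore stable, and $T$ is a gauge transformation.

The matrix $T(n,m)-a_n\Psi(m)$ is upper triangular. If its $n$th diagonal entry were zero, then $(a_n,e_nT)$ would lie in $\mathcal N_{n+1}$, contrary to (\ref{inj}) at $n+1$. Thus $\kappa(T)\le q$.

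Finally, the right side of (\ref{I1}) or (\ref{I2}) is monic of order $-\nu$. By Cramer's rule, its $m$th column $u$ satisfies
\[
u(l)=\Phi(l)b\quad(l>m),\qquad \sum_{l\le m}\Psi(l)u(l)=\Omega(m+1)b
\]
for some column $b\in K^p$. For $n>m$, formula (\ref{pi}) at the site $m+1$ gives $(Tu)(n)=\pi(a_n,e_nT)b=0$. So the product of $T$ with this operator is upper triangular and monic of order $0$, and hence equals $1$. \eop

We now prove the converse and find the least size of the determinant.

\head{Theorem 3.2} {\sl Let $T$ be any gauge transformation of $L$, of order $\nu$, and let $q\ge0$ be an integer. The following are equivalent.

(i) $T$ is given by (\ref{T1}) or (\ref{T2}) for some data of type $(q+\nu,q)$.

(ii) $\kappa(T)\le q$.

(iii) $T$ is of finite type and $r_-+\delta\le q$.

\noindent In particular, $\kappa(T)$ is finite exactly when $T$ is of finite type, and then}
\begin{equation}\label{kform}
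\kappa(T)=r_-+\delta=r_++\beta .
\end{equation}

\head{Proof:} Theorem 3.1 and Lemma 2.3 give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii), and put $\tV=\bigcup\tV_n$ and $X=\bigcup X_n$.

\emph{Step 1. There is a horizontal map $f:\tV\to K^q$ such that}
\begin{equation}\label{ker}
\ker f\cap\tV_n=\ker f\cap V_n\qquad\text{for all }n.
\end{equation}
For $n\ll0$ the maps $\tV_{n+1}/X_{n+1}\to\tV_n/X_n$ are injective by (\ref{nosink}), and both spaces have dimension $r_-$. So $X$ has codimension $r_-$ in $\tV$. Choose $r_-$ horizontal forms on $\tV$ with common kernel $X$. For each sink $s$, add a generic form $f_s$ vanishing on $X_{s+1}$. It is nonzero on each axis contained in $R_s$. Add zero forms until there are $q$ in all, and let these be the components of $f$.

Let $0\ne v\in\ker f$. Then $v\in X_m\setminus X_{m+1}$ for some $m$. If the class of $v$ in $R_m$ lay on an axis, then $m$ would be a sink and $f_m(v)\ne0$. So $v$ is in neither $V_{m+1}$ nor $\tV_{m+1}$. This proves (\ref{ker}).

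\emph{Step 2. There is a column $\Psi$ of $q$ adjoint eigenfunctions such that}
\begin{equation}\label{Psi}
v(m)=f(v)\Psi(m)\quad(v\in\tV_{m+1}),\qquad T(n,n)\ne f(e_nT)\Psi(n)\quad(n\in\mathbb Z).
\end{equation}
Let $\mathcal M$ be the space of finitely supported sequences of rows in $K^q$, with the connection $\partial_j-B_j$. Write $[m,a]$ for the sequence equal to $a$ at $m$ and zero elsewhere. Then
\[
\nabla_j[m,a]=[m,\partial_ja]-\sum_{l\le m}B_j(l,m)[l,a].
\]
So the horizontal forms on $\mathcal M$ are the maps $[m,a]\mapsto a\Psi(m)$, where $\Psi$ is a column of adjoint eigenfunctions.

Let $\mathcal M'$ be the direct sum over $m$ of the spaces $\{[m,f(v)]:v\in\tV_{m+1}\}$, and set $\rho[m,f(v)]=v(m)$. This is well defined by (\ref{ker}). The vector
\[
\nabla_j[m,f(v)]=[m,f(\nabla_jv)]-\sum_{l\le m}B_j(l,m)[l,f(v)]
\]
lies in $\mathcal M'$, and $\rho$ sends it to $(\nabla_jv-vB_j)(m)=\partial_jv(m)$. Hence $\mathcal M'$ is stable and $\rho$ is horizontal. Extending $\rho$ by Lemma 2.1(1), we obtain $\Psi$ with the first property in (\ref{Psi}).

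For the second property there are two cases. If $f(e_nT)\notin f(\tV_{n+1})$, then $f(e_nT)\Psi(n)$ lies outside the previous field, so it differs from $T(n,n)$. Otherwise some $v\in e_nT+\tV_{n+1}$ lies in $\ker f$. Then $v\in V_n\setminus V_{n+1}$ by (\ref{ker}), and the first property gives
\[
T(n,n)-f(e_nT)\Psi(n)=v(n)\ne0 .
\]

\emph{Step 3. Construction of $\Phi$ and $\Omega$.} Define $\hV_n$ by (\ref{hat}) and put $\iota(v)=(f(v),v)$. The map $\iota$ commutes with the connections, and $\iota\tV_n\subset\hV_n$ by (\ref{Psi}). The map $(a,v)\mapsto v_{\ge n+\nu}$ from $\hV_n\cong K^q\oplus V_n$ to $V_{n+\nu}$ is bijective on $\iota\tV_n$. Being onto, it has a kernel of dimension $p=q+\nu$. So $\dim\hV_n/\iota\tV_n=p$.

The second property in (\ref{Psi}) says that $\hV_n=\hV_{n+1}\oplus K\iota(e_nT)$. Hence all the maps
\[
\hV_{n+1}/\iota\tV_{n+1}\longrightarrow\hV_n/\iota\tV_n
\]
are isomorphisms. By Lemma 2.1(2), there is a horizontal map $\pi:\bigcup\hV_n\to K^p$ with $\hV_n\cap\ker\pi=\iota\tV_n$ for all $n$. Define
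\[
\Phi(m)=\pi(0,e_m),\qquad a\Omega(n)=\pi\big(a,(a\Psi)_{<n}\big)\quad(a\in K^q).
\]
Linearity gives (\ref{pi}) and the first equation in (\ref{pot}). Horizontality gives $\partial_j\Phi=B_j\Phi$. For constant $a$ we have
\[
\nabla_j\big(a,(a\Psi)_{<n}\big)=\Big(0,\sum_{l<n\le m}a\Psi(l)B_j(l,m)e_m\Big),
\]
which gives the second equation in (\ref{pot}).

Now $\mathcal N_n=\iota\tV_n$, so $D$ is nowhere zero by (\ref{inj}). The operator that Theorem 3.1 attaches to these data has the flag $(\tV_n)$, and therefore it is $T$. \eop

For example, the shift $\Gamma$ is a gauge transformation of every $L$ and has $r_n=0$. But every site is a sink, so $\Gamma$ has no determinant representation.

\Sec{The chains of gauge transformations}

A \emph{pattern} is a sequence $\epsilon=(\epsilon_1,\dots,\epsilon_N)$ of signs $\pm1$. A \emph{chain with pattern $\epsilon$} is a product $E_N\circ\cdots\circ E_1$, where $E_j$ is an elementary transformation of the Lax operator reached after $j-1$ steps. It is of the form $T_d$ if $\epsilon_j=1$ and $T_i$ if $\epsilon_j=-1$. Thus $T_{p+q}$ has the pattern $(+)^p(-)^q$.

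Let $p$ and $q$ be the numbers of plus and minus signs in $\epsilon$, and put
\[
h^+=\max_{0\le j\le N}(\epsilon_1+\cdots+\epsilon_j),\qquad
h^-=-\min_{0\le j\le N}(\epsilon_1+\cdots+\epsilon_j).
\]
For $T$ of finite type and order $\nu$ put
\[
x=r_++\nu,\qquad y=r_- .
\]
By Lemma 2.2(2), both $0$ and $\nu$ lie in the interval $[-y,x]$. We write $[c]_+=\max(c,0)$.

There is a symmetry that exchanges the two kinds of steps. The map $A^\vee(n,m)=A(-m,-n)$ reverses products, fixes $\Gamma$ and preserves upper triangular matrices. So $L^\vee$ solves the dKP hierarchy for the derivations $-\partial_j$, and $n\mapsto-n$ exchanges its eigenfunctions and adjoint eigenfunctions with the adjoint eigenfunctions and eigenfunctions of $L$. By (\ref{gauge}), $T^\dagger=(T^{-1})^\vee$ is a gauge transformation of $L^\vee$. Moreover
\[
(T_2T_1)^\dagger=T_2^\dagger T_1^\dagger,\qquad T_i(\psi)^\dagger=T_d\big(\psi(-n)\big),\qquad T^{\dagger\dagger}=T .
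\]
Hence $T$ is a chain with pattern $\epsilon$ if and only if $T^\dagger$ is a chain with pattern $-\epsilon$.

Directly from the definitions, $\kappa(A^\vee)=\kappa(A)$ and $r_n(A^\vee)=r_{1-n}(A)$. Passing from $T$ to $T^{-1}$ exchanges the two flags, so it preserves sinks and sources. With Lemma 2.2(2) and (\ref{kform}) we obtain
\begin{equation}\label{dual}
r_n(T^\dagger)=r_{1-n}+\nu,\qquad \kappa(T^\dagger)=\kappa(T)+\nu,\qquad x(T^\dagger)=y,\qquad y(T^\dagger)=x .
\end{equation}
It is therefore enough to understand one step $T_d$.

\head{Lemma 4.1} {\sl Let $\phi$ be a nowhere zero eigenfunction of $L$, and let $T=T'\circ T_d(\phi)$ be a gauge transformation. Then $T'$ is of finite type if and only if $T$ is. In that case the triple $(\kappa',x',y')$ of $T'$ is one of
\[
\begin{array}{ll}
\text{(a)}\ \ (\kappa+1,\ x,\ y+1),\qquad&\text{(b)}\ \ (\kappa,\ x-1,\ y+1),\\[2pt]
\text{(b$'$)}\ \ (\kappa+1,\ x-1,\ y+1),\qquad&\text{(c)}\ \ (\kappa,\ x-1,\ y).
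\end{array}
\]
For a given $T$ of finite type, $\phi$ can always be chosen to give (a). If $x\ge1$, it can be chosen to give (b) when $\delta\ge1$, and (c) when $\delta=0$.}

\head{Proof:} Regard $\phi$ as a form, so that $V_nT_d(\phi)=V_n\cap\ker\phi$. Right multiplication by $T_d(\phi)$ carries the two flags of $T'$ to $(V_n\cap\ker\phi)$ and $(\tV_n)$. We may thus identify $X'_n$ with $X_n\cap\ker\phi$. Since $\phi$ is nowhere zero, the successive quotients of $(V_n\cap\ker\phi)$ map isomorphically to those of $(V_n)$. So $R'_n$ is a subspace of $R_n$, in the same plane with the same axes. The order of $T'$ is $\nu-1$. There are three possibilities.

\begin{itemize}
\item $\phi$ vanishes on no $X_n$. Then $r'_n=r_n+1$ and $R'_n=R_n$ for all $n$. This gives (a).
\item $\phi$ vanishes on every $X_n$. Then $r'_n=r_n$ and $R'_n=R_n$ for all $n$. This gives (c).
\item $\phi$ vanishes on $X_{s+1}$ but not on $X_s$. Then $r'_n=r_n$ for $n>s$ and $r'_n=r_n+1$ for $n\le s$. Also $R'_n=R_n$ for $n\ne s$, while $R'_s$ is the kernel of $\phi$ on $R_s$. So $\delta'$ is $\delta-1$ or $\delta$. This gives (b) or (b$'$) respectively.
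\end{itemize}
In each case finite type is preserved in both directions.

It remains to choose $\phi$. Each $X_n$ is nonzero, since it has finite codimension in $V_n$. So a generic form vanishing on the zero subspace gives (a).

Now let $x\ge1$. If $\delta\ge1$, put $Z=X_{s+1}$, where $s$ is the largest sink. If $\delta=0$, put $Z=\bigcup X_n$. For large $m$, (\ref{nosink}) gives $V_m\cap Z=X_m$, and this has codimension $x\ge1$ in $V_m$. By Lemma 2.2(3), $Z$ contains no $e_n$. A generic form vanishing on $Z$ is therefore a nowhere zero eigenfunction. If $\delta=0$, it gives (c). If $\delta\ge1$, it is nonzero on every axis in $R_s$. Then $s$ is not a sink of $T'$, and we get (b). \eop

\head{Theorem 4.2} {\sl A gauge transformation $T$ of order $\nu$ is a chain with pattern $\epsilon$ if and only if $\kappa(T)<\infty$, $p-q=\nu$, and}
\begin{equation}\label{main}
q\ \ge\ \kappa(T)+[h^+-x]_++[h^--y]_+ .
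\end{equation}

\head{Proof:} Every chain has $p-q=\nu$, and it is of finite type by Lemma 4.1 and (\ref{dual}). So assume these two conditions. Let $\sigma$ be the left side of (\ref{main}) minus the right side. We show by induction on $N$ that a chain exists exactly when $\sigma\ge0$.

If $N=0$, then $\nu=0$, and $\sigma\ge0$ means $\kappa(T)=0$. For a monic operator of order $0$, this means $T=1$.

Let $N\ge1$. By (\ref{dual}), $\sigma$ is unchanged when $(T,\epsilon)$ is replaced by $(T^\dagger,-\epsilon)$. So we may assume $\epsilon_1=1$. The pattern $\epsilon'=(\epsilon_2,\dots,\epsilon_N)$ has the same $q$, and its extrema $h'^{\pm}$ satisfy
\[
h'^+=h^+-1,\qquad h^-=[h'^--1]_+,\qquad h'^-\le q .
\]
In particular $[h^--y]_+=[h'^--1-y]_+$. Let $T=T'\circ T_d(\phi)$, and let $\sigma'$ be the value of $\sigma$ for $(T',\epsilon')$. Lemma 4.1 gives
\[
\sigma-\sigma'=
\begin{cases}
0\text{ if }h^+>x,\text{ and }1\text{ otherwise,}&\text{in case (a)},\\
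0&\text{in case (b)},\\
1&\text{in case (b$'$)},\\
0\text{ if }h'^-\le y,\text{ and }1\text{ otherwise,}&\text{in case (c)}.
\end{cases}
\]
Thus always $\sigma\ge\sigma'$, and necessity follows by induction.

Conversely, let $\sigma\ge0$. It suffices to find $\phi$ with $\sigma'\ge0$. If $\sigma\ge1$ or $h^+>x$, use (a). Otherwise $\sigma=0$ and $x\ge h^+\ge1$. If $\delta\ge1$, use (b).

If $\delta=0$, use (c). Here $\kappa=y$, so $\sigma=0$ reads $q=\max(y,h^-)$. If we had $h'^->y$, then $q=h^-=h'^--1$, contrary to $h'^-\le q$. Hence $h'^-\le y$ and $\sigma'=0$. \eop

A \emph{block} of a pattern is a maximal run of equal signs.

\head{Corollary 4.3} {\sl A gauge transformation is a chain if and only if it has a determinant representation. Let $T$ be such a transformation, with $\kappa=\kappa(T)$.

(1) The shortest chain for $T$ has $2\kappa+\nu$ steps, with one exception. If $T-1$ is nonzero and has only finitely many nonzero entries, the shortest chain has $2\kappa+2$ steps.

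(2) $T$ has a pattern of the form $(+)^p(-)^q$ if and only if it has no source. It has a pattern of the form $(-)^q(+)^p$ if and only if it has no sink.

(3) $T$ has a pattern with at most four blocks. In the exceptional case of (1), it has none with fewer.}

\head{Proof:} The first assertion follows from Theorem 3.2 and Theorem 4.2, since we now construct patterns for every $T$ of finite type.

(1) The length is $2q+\nu$, and $q\ge\kappa$. Suppose that $x+y\ge1$. Since $0,\nu\in[-y,x]$ and $\kappa\ge y\ge[-\nu]_+$, there is a walk from $0$ to $\nu$ inside $[-y,x]$ with exactly $\kappa$ downward steps. Its pattern satisfies (\ref{main}).

The case $x=y=0$ means that $\nu=0$ and $r_n=0$ for large $|n|$. Equivalently, $T-1$ has finitely many nonzero entries. If $T\ne1$, the pattern is nonempty, so $h^++h^-\ge1$ and $q\ge\kappa+1$. The pattern $(+-)^{\kappa+1}$ attains this bound.

(2) For $(+)^p(-)^q$ we have $h^+=p$ and $h^-=[-\nu]_+\le y$. By (\ref{kform}), the inequality (\ref{main}) becomes $p-x-\beta\ge[p-x]_+$. It holds exactly when $\beta=0$ and $p\ge x$. For $(-)^q(+)^p$ it becomes $q-y-\delta\ge[q-y]_+$ in the same way.

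(3) The pattern $(+)^m(-)^m(+)^m(-)^{m-\nu}$ satisfies (\ref{main}) for $m\ge\kappa+|\nu|$. If $\nu=0$, every pattern with at most three blocks has $h^++h^-=q$. This violates (\ref{main}) when $x=y=0$ and $\kappa\ge1$. \eop

The ordering matters only because the coefficient $a$ in $T_d=\Gamma-a$ and $T_i=(\Gamma-a)^{-1}$ is nowhere zero. The next theorem drops this restriction. It also covers transformations with $\kappa=\infty$.

\head{Theorem 4.4} {\sl A gauge transformation $T$ of order $\nu$ is a product
\[
(\Gamma-a_N)^{\epsilon_N}\circ\cdots\circ(\Gamma-a_1)^{\epsilon_1}
\]
of successive gauge transformations, where the functions $a_j$ may have zeros, if and only if $p-q=\nu$ and $q\ge\sup_nr_n$.}

\head{Proof:} Block multiplication gives $r_n(AB)\le r_n(A)+r_n(B)$. Since $r_n(\Gamma-a)=0$ and $r_n((\Gamma-a)^{-1})=1$, the condition is necessary.

For the converse we use induction on $N$. If $N=0$, the condition forces $T=1$. Otherwise we may assume $\epsilon_1=1$ by (\ref{dual}). With $P_n=V_n/X_n$, the condition says that $\dim P_n\le p$ for all $n$.

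Let $J$ be a maximal interval on which $\dim P_n=p$ and the maps $P_{n+1}\to P_n$, for $n,n+1\in J$, are bijective. Put $b=\sup J$, $V_\infty=0$ and
\[
Z_J=V_{b+1}+\bigcup_{n\in J}X_n .
\]
For $n\in J$, injectivity along $J$ gives $V_n\cap Z_J=V_{b+1}+X_n$. This is a proper subspace of $V_n$. For $b=\infty$ this holds because $p\ge1$. For finite $b$ it holds because $P_{b+1}\to P_b$ is not onto. By Lemma 2.2(3), a generic form $\phi_J$ vanishing on $Z_J$ has $\phi_J(n)\ne0$ for all $n\in J$.

If $n$ lies in such an interval $J$, put $V'_n=V_n\cap\ker\phi_J$ and $a(n)=\phi_J(n+1)/\phi_J(n)$. Otherwise put $V'_n=V_{n+1}$ and $a(n)=0$. Each $V'_n$ is a stable hyperplane of $V_n$ containing $e_{n+1}-a(n)e_n$. These spaces are nested, since $V'_b=V_{b+1}$ at each upper endpoint $b$. Hence $V'_n=V_n(\Gamma-a)$, and $\Gamma-a$ is a gauge transformation.

We have $X_n\subset V'_n$ whenever $\dim P_n=p$. So $\dim V'_n/(V'_n\cap\tV_n)\le p-1$ for all $n$, and the induction hypothesis applies to $T\circ(\Gamma-a)^{-1}$. \eop

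In particular, let a gauge transformation be a quotient of monic difference operators of orders $p$ and $q$. Then $r_n\le q$, so it factors into $p$ first order gauge transformations and $q$ inverses of such, in any prescribed order.

\Sec{The transformed dKP hierarchy}

Let $W=1+\sum_{i\ge1}w_i\triangle^{-i}$ be a dressing operator of $L$, so that $L=W\triangle W^{-1}$ and $\partial_jW=B_jW-W\triangle^j$. Put
\[
\chi(n)=W(1+z)^n=\Big(1+\sum_{i\ge1}w_i(n)z^{-i}\Big)(1+z)^n,\qquad
G=\exp\Big(-\sum_{j\ge1}\frac{\partial_j}{jz^j}\Big).
\]
The ring homomorphism $G:K\to K[[z^{-1}]]$ is the usual shift of the times. A \emph{tau function} of $W$ is a nowhere zero function $\tau$ with $\chi=(G\tau/\tau)(1+z)^n$ \cite{hi}. The infinite sums below converge in $K((z^{-1}))$.

The following shift formulas are the discrete form of known identities for squared eigenfunction potentials \cite{anp}. We prove them here because our eigenfunctions may vanish at some sites.

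\head{Lemma 5.1} {\sl Put $u(n)=\chi(n+1)/\chi(n)$ and $\omega(n)=\sum_{m<n}\Psi(m)\chi(m)$. Then}
\[
zG\Phi(n)=u(n)\Phi(n)-\Phi(n+1),\qquad
G\Psi(n-1)=\frac{z\,\omega(n)}{\chi(n)},\qquad
G\Omega=\Omega-\frac{\omega\Phi}{\chi}.
\]

\head{Proof:} Let $G_s=\exp(\sum s_j\partial_j)$ with formal variables $s_j$, and let
\[
Y_s=G_s(W)\exp\Big(\sum s_j\triangle^j\Big)W^{-1}.
\]
Then $Y_0=1$ and $\partial Y_s/\partial s_j=G_s(B_j)Y_s$. So all Taylor coefficients of $Y_s$ are difference operators. Moreover
\[
G_s\Phi=Y_s\Phi,\qquad (G_s\Psi)Y_s=\Psi,\qquad
G_s\Omega(n)=\Omega(n)+\sum_{l<n\le m}G_s\Psi(l)\,Y_s(l,m)\Phi(m).
\]
Indeed, in each identity the two sides agree at $s=0$ and satisfy the same differential equations in $s$. For the third one, let $\Pi$ be the projection on the sites $<n$ and $\Pi'=1-\Pi$. The derivative of the sum is computed from $\Pi B_j-B_j\Pi=\Pi B_j\Pi'$ and $\Pi'Y_s\Pi'=\Pi'Y_s$, and it equals $G_s\partial_j\Omega(n)$ by (\ref{pot}).

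Now set $s_j=-1/(jz^j)$. Then $Y=G(W)(1-\triangle/z)W^{-1}$ is upper triangular, has leading term $-z^{-1}\Gamma$, and annihilates $\chi$. So $Y=z^{-1}(u-\Gamma)$, which gives the first formula. The identity $(G\Psi)Y=\Psi$ becomes
\[
z\Psi(m)\chi(m)=G\Psi(m)\,\chi(m+1)-G\Psi(m-1)\,\chi(m).
\]
Summing over $m<n$ gives the second formula. Finally $G\Omega(n)=\Omega(n)-z^{-1}G\Psi(n-1)\,\Phi(n)$, which gives the third. \eop

\head{Theorem 5.2} {\sl Let $\tau$ be a tau function of $W$.

(1) For any data of type $(p,q)$, $D\tau$ is a tau function of the dressing operator $TW\triangle^{-\nu}$.

(2) Let $\widetilde\tau$ be a tau function of any other dressing operator $\widetilde W$. Then
\[
\widetilde\tau(n)=c(n)D(n)\tau(n)
\]
for some data of type $(p,q)$ and some $c(n)$ independent of $t$, if and only if $\kappa(\widetilde W\triangle^{p-q}W^{-1})\le q$.}

\head{Proof:} (1) By (\ref{gauge}), $TW\triangle^{-\nu}$ is a dressing operator of $\widetilde L$. We have to show that
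\begin{equation}\label{tau}
D\cdot T\chi=z^\nu\chi\cdot GD .
\end{equation}
Let $\nu\ge0$. The left side is the determinant in (\ref{T1}) with last column $(\omega(n),\chi(n),\dots,\chi(n+\nu))$. For $i=\nu,\dots,1$, subtract from the row of $\Phi(n+i)$ the preceding row multiplied by $u(n+i-1)$. By Lemma 5.1 this row becomes $(-zG\Phi(n+i-1),0)$. Subtracting $\omega/\chi$ times the row of $\Phi(n)$ turns the top block into $(G\Omega,0)$. Expansion along the last column now gives $(-1)^\nu\chi\,(-z)^\nu GD$, which is (\ref{tau}).

Let $\nu=-k<0$. Lemma 5.1 and column operations give
\begin{align*}
GD(n)&=\frac{z^k\det\big(\Omega(n),\omega(n),\dots,\omega(n-k+1)\big)}{\chi(n)\cdots\chi(n-k+1)}\\
&=\frac{z^k}{\chi(n)}\det\big(\Omega(n),\Psi(n-1),\dots,\Psi(n-k+1),\omega(n)\big),
\end{align*}
where we used $\triangle\omega=\Psi\chi$. By (\ref{T2}), this is again (\ref{tau}).

(2) The operator $S=\widetilde W\triangle^{\nu}W^{-1}$ satisfies (\ref{gauge}). If $\widetilde\tau=cD\tau$, then (1) gives $\widetilde W=TW\triangle^{-\nu}$. So $S=T$ and $\kappa(S)\le q$.

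Conversely, let $\kappa(S)\le q$. Theorem 3.2 provides data for $S$, and by (1) the ratio $c=\widetilde\tau/(D\tau)$ satisfies $Gc=c$. The coefficients of $z^{-1},z^{-2},\dots$ give successively $\partial_1c=0$, $\partial_2c=0$, and so on. \eop

We apply the results to the $GL_\infty$-orbit of the vacuum $L=\triangle$. Its tau functions are polynomials, after a linear change of the times \cite{kl}. Take $g\in GL_m(\mathbb C)$, let $\Gamma_m$ be the $m\times m$ upper shift matrix, and regard the rows of
\[
g\exp\Big(-\sum_jt_j(\Gamma_m-1)^j\Big)
\]
as elements of $\mathcal H$ supported on the sites $1,\dots,m$. For $1\le n\le m$, let $\tV_n$ be spanned by $V_{m+1}$ and the rows $n,\dots,m$. For other $n$ put $\tV_n=V_n$.

These spaces are stable, because $\nabla_j$ maps each row into $V_{m+1}$. Since $\nabla_1$ moves the last nonzero entry of a vector one site to the right, a dimension count shows that the last nonzero entries of vectors in $\tV_n$ occur exactly at the sites $\ge n$. So $(\tV_n)$ is the flag of a gauge transformation $T_g$ of order $0$.

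Write $g=b_1wb_2$, where $b_1,b_2$ are upper triangular and $w$ is a permutation matrix with rows $e_{w(n)}$. Put
\[
k(w)=\#\{n:\ w(n)>n\ \text{ or }\ w^{-1}(n)>n\}.
\]

\head{Corollary 5.3} {\sl Let $w\ne1$. The smallest data for $T_g$ have type $(k(w),k(w))$. The shortest chain for $T_g$ has $2k(w)+2$ steps, and every chain for it has at least four blocks. Moreover, no chain with a pattern $(+)^p(-)^q$ transforms $\triangle$ into $T_g\triangle T_g^{-1}$.}

\head{Proof:} An upper triangular change of basis preserves $(V_n)$ and turns $\tV_n$ into the span of the $e_{w(l)}$ with $l\ge n$. Then $X_n$ is spanned by the $e_l$ with $l\ge n$ and $w^{-1}(l)\ge n$. So $n$ is a sink exactly when $w(n)>n$ or $w^{-1}(n)>n$. Since $r_\pm=0$, we get $\kappa(T_g)=k(w)$. The first three assertions follow from Theorem 3.2 and Corollary 4.3.

Suppose that $S$ is a chain with pattern $(+)^p(-)^q$ and that $S\triangle S^{-1}=T_g\triangle T_g^{-1}$. Both $S^{-1}$ and $T_g$ are of finite type, hence chains. So $C=S^{-1}T_g$ is a chain and has finitely many sinks. It commutes with $\Gamma$, so all of its sites are alike. Therefore $C$ has no sink.

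Right multiplication by $C$ carries the two flags of $S$ to $(V_nC)$ and $(\tV_n)$. Let $n$ be the largest site with $\tV_n\ne V_n$. By Corollary 4.3(2), $n$ is not a source of $S$. So some $v\in V_nC\cap\tV_n$ lies outside $\tV_{n+1}=V_{n+1}$. Then $v\notin V_n$, because $\tV_n\ne V_n$. Hence $v\in V_l\setminus V_{l+1}$ for some $l<n$. Since also $v\in V_{l+1}C$, the site $l$ is a sink of $C$. This is a contradiction. \eop

The simplest case is the transposition with $m=2$. Here $\widetilde\tau(2)=\theta=t_1-2t_2+3t_3-\cdots$ and $\widetilde\tau(n)=1$ for $n\ne2$. The only nonzero entry of $T_g-1$ is $-1/\theta$, in position $(2,1)$. A $1\times1$ determinant gives this solution. Yet $T_g$ needs four elementary steps, and by (\ref{main}) its only patterns of that length are $(+,-,+,-)$ and $(-,+,-,+)$.

\Sec{Conclusions and discussions}

For a gauge transformation of the dKP hierarchy, having a determinant representation, being a chain of $T_d$ and $T_i$, and having finite $\kappa$ are the same property. The number $\kappa$ gives the least size of the determinant. Together with the order and the two limiting ranks $x$ and $y$, it determines every possible pattern through (\ref{main}). The commutation relations of $T_d$ and $T_i$ remain valid when both sides are defined, but a chain can be brought to the standard ordering only when it has no source.

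Our statements concern functions that do not vanish identically in $t$, so the intermediate solutions of a chain may have poles. We have not determined the shortest chain whose intermediate solutions are all regular for real $t$. It would also be interesting to find the analogue of (\ref{main}) when every step must preserve a reduction of the hierarchy.

\end{document}
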